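\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Anderson-Witting model far from equilibrium]{Anderson-Witting model of the relativistic Boltzmann equation far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

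\begin{abstract}
We prove that solutions of the Anderson-Witting model on the three dimensional torus converge exponentially fast, in a weighted $L^\infty$ norm, to a global relativistic Maxwellian for initial data of arbitrary size. Vacuum is allowed, and no smallness, symmetry or time-uniform a priori bound is assumed. The relaxation rate is bounded and is required to slow down at low temperature, as it does when the mean free path is bounded below. If the rate also vanishes in vacuum, smooth positive data have a unique global classical solution, whose derivatives converge exponentially as well. For the constant rate, we show that exponential convergence holds exactly when the temperature is eventually bounded away from zero.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the large time behavior of large solutions to the Anderson-Witting model \cite{AW}:
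\begin{align}\label{AW}
\begin{split}
\partial_tF+\hat q\cdot\nabla_xF&=\nu\,(J-F),\qquad \nu=\kappa(n,T)\frac{U_\mu q^\mu}{q^0},\cr
F(0,x,q)&=F_0(x,q).
\end{split}
\end{align}
Here $F\ge0$ is the density of particles of unit rest mass with position $x\in\T^3=\R^3/\mathbb Z^3$ and momentum $q\in\R^3$. We write $q^0=\sqrt{1+|q|^2}$ and $\hat q=q/q^0$, and the metric has signature $(+,-,-,-)$. The function $\kappa$ is the inverse of the relaxation time, and $J=J(F)$ is the relativistic Maxwellian
$$
J=\frac{n}{M(1/T)}e^{-U_\mu q^\mu/T},\qquad M(\beta)=\int_{\R^3}e^{-\beta q^0}dq .
$$
Its parameters are computed from the moments
$$
N^\mu=\int_{\R^3}q^\mu F\frac{dq}{q^0},\qquad T^{\mu\nu}=\int_{\R^3}q^\mu q^\nu F\frac{dq}{q^0}.
$$
Namely, the future directed unit four-velocity $U^\mu$, the energy density $\cE$, the particle density $n$ and the temperature $T$ are fixed by the Landau-Lifshitz conditions \cite{CK}:
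\begin{equation}\label{LL}
T^{\mu\nu}U_\nu=\cE U^\mu,\qquad n=N^\mu U_\mu,\qquad -\frac{M'}{M}\Big(\frac1T\Big)=\frac{\cE}{n}.
\end{equation}
At a vacuum point, where $F(t,x,\cdot)=0$, we put $n=\nu=J=0$. The conditions \eqref{LL} give
\begin{equation}\label{cancel}
\int_{\R^3}\nu\,(J-F)\begin{pmatrix}1\\ q^\mu\end{pmatrix}dq=0 .
\end{equation}
Hence mass, momentum and energy are conserved, and the entropy is dissipated at the rate
$$
D(t)=\int_{\T^3}\int_{\R^3}\fd\,dqdx,\qquad \fd=\nu\,(F-J)\ln\frac FJ\ge0 .
$$

Equation \eqref{AW} is a relativistic version of the BGK model \cite{BGK}. Hwang and Yun \cite{HY} constructed global classical solutions near a global Maxwellian and proved that they relax exponentially. They take $\kappa=1$, and their macroscopic fields agree with \eqref{LL} to first order in the distance from equilibrium. The model, however, is meant to describe how a gas which is far from equilibrium thermalizes. Our aim is to prove exponential relaxation with no restriction on the size of the data.

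We assume that $\kappa$ is smooth on $(0,\infty)^2$ and that, for some $\kappa_\pm>0$ and $a\ge0$,
\begin{equation}\label{H}
\kappa_-\min\{1,n\}^a\min\{1,T\}\le\kappa(n,T)\le\kappa_+\min\{1,T\}^{3/8}.
\end{equation}
The main example is $\kappa=\bar v(T)/\lambda$, where $\lambda$ is the mean free path and $\bar v(T)$ is the mean thermal speed, which is comparable to $\min\{1,T\}^{1/2}$. One may take $\lambda$ constant, or $\lambda=\lambda_0+\lambda_1/n$ with $\lambda_0,\lambda_1>0$, which is the hard sphere law with a minimal length. Given any $T_1>0$, one may also take a rate which equals $1$ for all $T\ge T_1$.

We use the following notations and definitions:
\begin{itemize}
\item We fix $k>4$ and put $w=(q^0)^k$. For a function $f$ of $q$, or of $(x,q)$, we write $\|f\|=\|wf\|_{L^\infty}$.
\item $B$ is the unit ball of $\R^3_q$, and $|A|$ is the Lebesgue measure of a set $A$.
\item For $X=(t,x)$ we put $X(r,q)=(t-r,x-r\hat q)$. Integrals such as $\int_0^r\nu$ are taken along the backward characteristic $r\mapsto(X(r,q),q)$.
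\item $\cM$ is the set of global Maxwellians $\exp(\alpha-\beta_\mu q^\mu)$, where $\alpha\in\R$ and $\beta^\mu$ is future directed and timelike. It carries the topology of these parameters.
\item A \emph{bounded solution} is a function $F\ge0$ on $[0,\infty)\times\T^3\times\R^3$ such that $\|F(t)\|$ is bounded on each finite time interval, and $F$ is absolutely continuous and satisfies \eqref{AW} along almost every characteristic.
\item $c,C$ are positive constants, and $A\sim A'$ means $cA'\le A\le CA'$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{H}. Let $A_0\ge1$ be arbitrary, and let $F_0\ge0$ satisfy
\begin{equation}\label{data}
\|F_0\|\le A_0,\qquad \int_{\T^3}\int_{\R^3}F_0\,dqdx\ge\frac1{A_0}.
\end{equation}
Then \eqref{AW} has a bounded solution, and exactly one $J^\infty\in\cM$ has the same total mass, momentum and energy as $F_0$. There are $C,\gamma,t_*>0$, depending only on $k$, $\kappa$ and $A_0$, such that every bounded solution has the following properties.
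\begin{enumerate}
\item It is uniformly bounded and converges exponentially fast:
$$\|F(t)-J^\infty\|\le Ce^{-\gamma t}\qquad(t\ge0).$$
\item After time $t_*$ there is no vacuum, and the macroscopic fields approach those of $J^\infty$:
$$\big\|(n,U,T)(t)-(n^\infty,U^\infty,T^\infty)\big\|_{L^\infty(\T^3)}\le Ce^{-\gamma t}\qquad(t\ge t_*).$$
\end{enumerate}
\end{theorem}

When the rate vanishes in vacuum, as it does for $\lambda=\lambda_0+\lambda_1/n$, we also obtain uniqueness and smoothness.

\begin{theorem}\label{smooth}
In the setting of Theorem \ref{main}, assume also that $\kappa\le Cn^{1/k}$. Let $s\ge1$, and let $F_0\in C^s$ be positive with $\|\partial^\alpha_{x,q}F_0\|<\infty$ for $|\alpha|\le s$. Then the bounded solution is unique, positive and of class $C^s$, and
$$
\sum_{|\alpha|\le s}\big\|\partial^\alpha_{t,x,q}(F-J^\infty)(t)\big\|\le C(F_0,s)\,e^{-\gamma t}\qquad(t\ge0).
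$$
\end{theorem}

The rate $\kappa\equiv1$ violates \eqref{H} in the limit $T\to0$, and we do not prove an unconditional result for it. We do show that arbitrarily cold points at arbitrarily late times are the only possible obstruction.

\begin{corollary}\label{constant}
Let $\kappa\equiv1$ and let $F_0\ge0$ satisfy \eqref{data}. Then bounded solutions exist. Such a solution converges exponentially in $\|\cdot\|$ to a global Maxwellian if and only if there are $t_1,T_1>0$ such that $T\ge T_1$ at almost every non-vacuum point with $t\ge t_1$.
\end{corollary}

The constants $C$ and $t_*$ in Theorem \ref{main} are not explicit, because Lemma \ref{close} is proved by compactness.

We now review related work. Besides \cite{HY}, stationary solutions of the Anderson-Witting model in an interval were constructed in \cite{HY2}. For the Marle model, we refer to \cite{BCNS,BNU} for the near-equilibrium theory and to \cite{CJS} for large weak solutions. For the relativistic Boltzmann equation, convergence without a rate is known for large data \cite{A}. Rates were obtained near equilibrium \cite{GS} and for large amplitude data which are small in an integral sense \cite{W}.

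For the classical BGK model, large solutions were constructed by Perthame \cite{P}. Perthame and Pulvirenti \cite{PP} proved uniqueness and weighted $L^\infty$ bounds, which grow exponentially in time. See \cite{CS} for a density dependent rate in a slab. Exponential relaxation holds for data with small relative entropy \cite{BKLY}. The result closest to ours is that of Lee \cite{L}, who proves exponential relaxation for large solutions of the classical BGK model with constant rate, assuming that the density is bounded uniformly in time. Conditional results for the Boltzmann equation are given in \cite{DV,GMM,HJKLP,L}. Each of these quantitative results assumes either some smallness or a time-uniform bound on the solution. Theorem \ref{main} assumes neither.

The proof has three main steps. Let $\cB$ be the set of space-time points at which $J$ lies outside a suitable compact subset of $\cM$. On $\cB$ the collision frequency may be arbitrarily large or small. First, we bound the volume of $\cB$ \emph{linearly} by the entropy dissipation, once the latter is small. The total volume of $\cB$ on a late time interval is therefore small, however long the interval is. The tool is a De Giorgi iteration \cite{DG} on the set of characteristics, in which the Loomis-Whitney inequality replaces the Sobolev inequality. Second, we show that $\|F\|$ then grows more slowly than any prescribed power of time. Here we iterate the Duhamel formula, an idea of Vidav \cite{V} and Guo \cite{G}. We need infinitely many iterations, and an estimate which is uniform in the velocity and the temperature of the gas. Third, we select a time interval on which $|\cB|$ is smaller than a large negative power of $\|F\|$. On this interval the vacuum is filled and $F$ enters the perturbative regime.

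The sections are arranged as follows. Section 2 contains the estimates of the Maxwellian and two geometric lemmas. Bounded solutions are constructed in Section 3, and Section 4 treats the perturbative regime. The three steps above occupy Sections 5, 6 and 7. They are combined in Section 8.

\section{Preliminaries}
In Sections 2 and 3 we only assume that $\kappa$ is smooth and $0<\kappa\le\kappa_+$, except in Lemma \ref{pointwise} (3).

\subsection{Estimates of the Maxwellian}
In this subsection $F=F(q)\ge0$ is nonzero and $\int q^0F\,dq<\infty$. We abbreviate
$$
\Gamma=U^0,\qquad E=U_\mu q^\mu,\qquad y=\frac{E-1}{T},\qquad \varrho=\frac{q^0}{\Gamma(1+T)},\qquad \vartheta=\min\{1,T\}.
$$
Since $U^\mu$ and $q^\mu$ are future directed unit vectors,
\begin{equation}\label{E}
\max\Big\{1,\frac{q^0}{2\Gamma},\frac{\Gamma}{2q^0}\Big\}\le E\le2\Gamma q^0,\qquad \varrho\le\frac{2E}{1+T}\le 2(1+y).
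\end{equation}
Let $q'$ be the momentum in the rest frame of $U$. Then $E=\sqrt{1+|q'|^2}$ and $dq'=E\,dq/q^0$, and \eqref{LL} gives
\begin{equation}\label{moments}
n=\int F\,dq',\qquad \cE=\int EF\,dq',\qquad \Gamma\cE=\int q^0F\,dq' .
\end{equation}
The image of $dq'$ under $y$ is $4\pi T(1+Ty)\sqrt{Ty(2+Ty)}\,dy$. With $Z=\vartheta^{3/2}(1+T)^3$, this density is at most $CZ(1+y)^2$, and it is at least $cZ$ for $1\le y\le 2$. Therefore
\begin{equation}\label{z}
J=ze^{-y},\qquad z\sim n/Z,\qquad \cE=n(1+T\bar y),\qquad \bar y\sim1,
\end{equation}
where $\bar y$ is the common mean of $y$ under $J\,dq'/n$ and $F\,dq'/n$.

\begin{lemma}\label{frame}
The relations \eqref{LL} determine $(n,U,T)$ uniquely, as a smooth function of $(N^\mu,T^{\mu\nu})$. Moreover \eqref{cancel} holds, and
\begin{equation}\label{energy}
n\le\cE,\qquad\Gamma^2\cE\le T^{00},\qquad \int\nu F\,dq=\kappa n,\qquad\int q^0\nu F\,dq=\kappa\Gamma\cE .
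\end{equation}
\end{lemma}
\begin{proof}
The first equation in \eqref{LL} says that $U$ is a critical point of $\int E^2F\,dq/q^0$ on the unit hyperboloid. This function is proper by \eqref{E}. Along a unit speed geodesic we have $E''=E$, so that $(E^2)''>0$. Hence there is exactly one critical point, it is nondegenerate, and it depends smoothly on $T^{\mu\nu}$. Clearly $\cE>n>0$. The derivative of $-M'/M$ is the negative of a variance, and $-M'/M$ maps $(0,\infty)$ onto $(1,\infty)$ by the computation leading to \eqref{z}; see also \cite[Lemma 3.1]{HY}. This determines $T$. By construction, $F$ and $J$ have the same $N^\mu U_\mu$ and $T^{\mu\nu}U_\nu$, which is \eqref{cancel}. Finally, \eqref{energy} follows from \eqref{moments} and the Cauchy-Schwarz inequality $(\Gamma\cE)^2\le T^{00}\cE$.
\end{proof}

Since $k>4$, we can define a probability measure, depending only on $(U,T)$, by
$$
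d\Pi=c_T(1+y)^{1-k}dq',\qquad c_T\sim1/Z .
$$
The next lemma is a relativistic version of the estimate of \cite{PP}. It is important for us that its right-hand side is an average and not a supremum.

\begin{lemma}\label{average}
We have
\begin{enumerate}
\item $z\,\Gamma^k(1+T)^k\le C\int wF\,d\Pi$.
\item $\Pi\{y>1/\eta\}+\Pi\{\varrho<\eta\}\le C\eta^c$ for $0<\eta\le1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $T\le1$. By Chebyshev's inequality, the set $\{y\le2\bar y\}$ carries at least half of $\int F\,dq'$. On this set $E\le C$, and so $q^0\ge c\Gamma$. Hence $n\le C\Gamma^{-k}Z\int wF\,d\Pi$.

Let $T>1$, and put $A=\{q^0\ge\Gamma(E+\cE/n)/4\}$. By \eqref{moments}, the complement of $A$ contributes at most $\Gamma\cE/2$ to $\int q^0F\,dq'=\Gamma\cE$. On $A$ we have $q^0\ge c\Gamma T(1+y)$. Thus
$$
c\,n\Gamma T\le\int_A(q^0)^{1-k}wF\,dq'\le C(\Gamma T)^{1-k}Z\int wF\,d\Pi .
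$$
In both cases the claim follows from $z\sim n/Z$.

(2) Under $\Pi$, the variable $y$ has density at most $C(1+y)^{3-k}$, which bounds the first term. Let $\phi$ be the angle between $q'$ and the spatial part of $U$, or any fixed direction if that part vanishes. Then $\cos\phi$ is uniformly distributed and $q^0\ge\Gamma E\min\{1,1+\cos\phi\}$. If $\varrho<\eta$, then either $1+\cos\phi<\sqrt\eta$ or $E<\sqrt\eta(1+T)$. The latter forces $T>1$ and $y<2\sqrt\eta$. Both events have probability at most $C\sqrt\eta$.
\end{proof}

\begin{lemma}\label{pointwise}
There are $c_0,\Lambda>0$ such that the following holds with $\chi=c_0\varrho^ke^{-y}$.
\begin{enumerate}
\item $wJ\le\Lambda\chi\int wF\,d\Pi$, $\ \chi\le1$, and $\nu\chi\le\kappa/(\kappa_+\Gamma)$.
\item $\|J\|+\|\nu J\|+n\Gamma^k(1+T)\vartheta^{-3/2}\le C\|F\|$.
\item Assume \eqref{H}. If $\|F\|\le N$ and $n\ge\varepsilon$, where $N\ge1\ge\varepsilon$, then with $H=N/\varepsilon$,
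$$
cH^{-a-1}\le\nu\le CH^{1/4}\ \text{ on }\R^3,\qquad \nu J\ge e^{-CH}\ \text{ on }B .
$$
\end{enumerate}
The constants in (1) and (2) depend only on $k$ and $\kappa_+$.
\end{lemma}
\begin{proof}
We have $wJ=z\Gamma^k(1+T)^k\varrho^ke^{-y}$ and $\nu\varrho\le\kappa(1+y)/\Gamma$. So (1) and (2) follow from Lemma \ref{average} (1), \eqref{E} and \eqref{z}. In the situation of (3), we get from (2) that $\Gamma\le CH^{1/4}$ and $cH^{-2/3}\le T\le CH$. Since $n\ge1/H$ and $\kappa/(2\Gamma)\le\nu\le2\kappa\Gamma$, the bounds on $\nu$ follow. Moreover $z\ge cH^{-4}$, and $y\le C\Gamma/T\le CH$ on $B$.
\end{proof}

\subsection{Estimates along characteristics}
We use two classical results. The first is the averaging lemma \cite{GLPS}: if $F_j$ and $(\partial_t+\hat q\cdot\nabla_x)F_j$ are relatively weakly compact in $L^1_{loc}$, then $\int F_j\varphi\,dq$ is relatively compact in $L^1_{loc}$ for each $\varphi\in C_c(\R^3)$. (One takes $\hat q$ as the velocity variable, with $dq=(q^0)^5d\hat q$.) The second is the Loomis-Whitney inequality \cite{LW}: if the projections of $A\subset\R^4$ onto the four coordinate hyperplanes lie in $A_1,\dots,A_4$, then $|A|\le\prod_i|A_i|^{1/3}$.

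We label a characteristic by its momentum and its position at a fixed time. Thus a set of characteristics has a measure, which does not depend on the chosen time.

\begin{lemma}\label{LW}
Let $I$ be an interval of length at most $1$, and let $\cR$ be a set of characteristics with momenta in $B$. Let $V\subset I\times\T^3$ and $\rho>0$. Suppose that, for almost every $X\in V$, the momenta of the members of $\cR$ passing through $X$ fill a set of measure at least $\rho$. Then
$$|V|\le C\rho^{-5}|\cR|^{4/3}.$$
\end{lemma}
\begin{proof}
For $q_1,\dots,q_4\in B$, let $\Delta$ be the absolute value of the determinant of the vectors $(1,\hat q_i)$. It is the product, over $i=2,3,4$, of the distances from $\hat q_i$ to the affine span of its predecessors. The set of $q\in B$ with $\hat q$ within $c\rho$ of a given plane has measure at most $\rho/2$. So, for almost every $X\in V$, the quadruples with $\Delta\ge c\rho^3$ whose four characteristics through $X$ belong to $\cR$ have measure at least $\rho^4/8$.

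Now fix a quadruple, and let $\cR_q\subset\T^3$ be the section of $\cR$ at momentum $q$. We lift to $I\times[0,1)^3$ and apply the Loomis-Whitney inequality in the basis $(1,\hat q_i)$. The points $X$ whose four characteristics belong to $\cR$ then have measure at most $C\Delta^{-1/3}\prod_i|\cR_{q_i}|^{1/3}$. Integration over the quadruples and H\"older's inequality give $\rho^4|V|\le C\rho^{-1}|\cR|^{4/3}$.
\end{proof}

\begin{lemma}\label{polar}
Let $A\subset\R\times\T^3$ with $|A|\le1$, and let $Q\ge1$. Then, for every $X$,
$$
\int_{|q|\le Q}\int_0^\infty\one_A(X(r,q))\,drdq\le CQ^5|A|^{1/4}.
$$
\end{lemma}
\begin{proof}
The image of $\one_{\{|q|\le Q\}}dq$ under $q\mapsto x-r\hat q\in\T^3$ has density at most $CQ^5(1+r^{-3})$. So, for $r_0\le1$, the range $r\ge r_0$ contributes at most $CQ^5r_0^{-3}|A|$. The range $r\le r_0$ contributes at most $CQ^3r_0$. We take $r_0=|A|^{1/4}$.
\end{proof}

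\section{Bounded solutions}
\subsection{Basic properties}
We first collect what holds for every bounded solution.

\begin{lemma}\label{basic}
A bounded solution conserves total mass, momentum and energy. It satisfies
\begin{equation}\label{Duhamel}
F(X,q)=e^{-\int_0^{r_0}\nu}F(X(r_0,q),q)+\int_0^{r_0}e^{-\int_0^r\nu}\,(\nu J)(X(r,q),q)\,dr\qquad(0\le r_0\le t)
\end{equation}
almost everywhere, with $e^{-\infty}=0$. Moreover $\|F(t)\|\le e^{C(t-s)}\|F(s)\|$ for $s\le t$, and
\begin{equation}\label{Htheorem}
\iint F\ln F(t)\,dqdx+\int_0^tD\,ds\le\iint F_0\ln F_0\,dqdx .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{energy} and \eqref{cancel}, $q^0\nu(J+F)$ is integrable on finite time intervals, and the conservation laws follow. Since $\nu$ need not be integrable along a characteristic, we write the right-hand side of \eqref{AW} as $\nu J-(\nu-j)_+F-\min\{\nu,j\}F$ and use the integrating factor of the last term. Letting $j\to\infty$ gives \eqref{Duhamel} by dominated convergence. The bound on $\|F(t)\|$ follows from Lemma \ref{pointwise} (2) and Gronwall's inequality.

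For $0<\eta\le1$, put $\phi_\eta(F)=\ln(F+\eta e^{-q^0})$. Then $|\phi_\eta(F)|+|\phi_\eta(J)|\le C_\eta q^0$ on finite time intervals, and the chain rule gives
$$
\frac d{dt}\iint(F+\eta e^{-q^0})\phi_\eta(F)+\iint\nu(F-J)\big(\phi_\eta(F)-\phi_\eta(J)\big)=\iint\nu(J-F)\phi_\eta(J).
$$
We have $|\phi_\eta(J)|\le|\ln J|+C$ and $\int\nu(J+F)|\ln J|\,dq\le2\kappa n(|\ln z|+\bar y)$. The last expression is bounded, because $cn(1+T)^{-3}\le z\le C\|F\|$ and $n(1+T)\le C\|F\|$. So the time integral of the right-hand side tends to that of $\iint\nu(J-F)\ln J=0$ as $\eta\to0$. Fatou's lemma gives \eqref{Htheorem}.
\end{proof}

Since $(J-F)^2\le(J+F)(F-J)\ln(F/J)$, we have $\nu|J-F|\le\sqrt{\nu(J+F)\fd}$. Hence, for any time interval $I$,
\begin{equation}\label{L1}
\int_I\iint\nu|J-F|\,dqdxdt\le C\Big(|I|\int_ID\,dt\Big)^{1/2},
\end{equation}
where $C$ depends only on $\kappa_+$ and the total energy.

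A region of very low density can have a very large $\Gamma$, and then it absorbs the particles that cross it. The next lemma limits the size of the shadow cast by such a region.

\begin{lemma}\label{shadow}
There is a constant $C_1$ with the following property. Suppose that $\|F\|\le N$ on an interval $I$ of length at most $1$. For $0<\tau\le1$, put
$$\varepsilon=C_1N\tau^4,\qquad\cO=\{X\in I\times\T^3:n<\varepsilon\}.$$
Then $\nu\le1/\tau$ outside $\cO$. Furthermore, let $V\subset\cO$, and suppose that for almost every $X\in V$ there is $r\in[0,\tau]$ such that $t-r\in I$ and
\begin{equation}\label{supply}
F(X(r,q),q)+\int_0^r\nu J\ge9\varepsilon
\end{equation}
on at least three quarters of $B$. Then $|V|\le C|\cO|^{4/3}$.
\end{lemma}
\begin{proof}
The first claim follows from $\nu\le2\kappa_+\Gamma$ and $n\Gamma^4\le CN$. At a point $X\in V$ we have $\int_BF\,dq\le\sqrt2\,\varepsilon$, so that $F(X,q)\le2\varepsilon$ on at least three quarters of $B$. We treat $\nu F\one_{\cO}$ as a source term, and use an integrating factor for the rest of the loss term. Where \eqref{supply} holds, this gives
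$$F(X,q)\ge9e^{-1}\varepsilon-\int_0^r\nu F\one_{\cO}.$$
So, for at least half of $B$, the characteristic through $X$ belongs to the set $\cR$ of characteristics along which $\int_I\nu F\one_{\cO}\,dt\ge\varepsilon$. Since $\int\nu F\,dq\le\kappa_+\varepsilon$ on $\cO$, we have $|\cR|\le\kappa_+|\cO|$. Lemma \ref{LW} completes the proof.
\end{proof}

\subsection{Existence}
The construction follows the scheme of \cite{P,PP}.

\begin{proposition}\label{existence}
Let $F_0\ge0$ and $\|F_0\|<\infty$.
\begin{enumerate}
\item If $\kappa\le Cn^{1/k}$ and $F_0\ge c>0$ on $\T^3\times B$, there is a unique bounded solution. If $F_0$ is as in Theorem \ref{smooth}, this solution is positive and $C^s$, and $\|\partial^\alpha F(t)\|$ is locally bounded in time for $|\alpha|\le s$.
\item In general, there is at least one bounded solution.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Consider the set of functions $F(q)$ with $0\le F\le N/w$ and $F\ge c$ on $B$. Their moments form a compact convex set. By Lemma \ref{frame}, the maps $F\mapsto\nu$ and $F\mapsto w\nu J$ are Lipschitz on this set, from $\|\cdot\|$ to $L^\infty$. Hence the iteration $(\partial_t+\hat q\cdot\nabla_x)F_{i+1}=\nu_i(J_i-F_{i+1})$ is a contraction for a short time, which depends only on $N$ and $c$. For any bounded solution, Lemmas \ref{basic} and \ref{pointwise} (2) give
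$$
\|F(t)\|\le e^{Ct}\|F_0\|,\qquad\nu\le C(n\Gamma^k)^{1/k}\le C\|F\|^{1/k},\qquad F(t,x,q)\ge e^{-C(t)}F_0(x-t\hat q,q).
$$
So on each finite time interval the solution stays in a set of the above form. This gives global existence and uniqueness. On such a set, $\nu$ and $\nu J$ are smooth functions of the moments and of $q$. All derivatives of $\nu$ are bounded, and those of $\nu J$ decay exponentially in $q$. The derivatives of $F$ of a given order therefore solve a linear system with bounded coefficients, whose source involves only derivatives of lower order. Regularity is propagated as for any semilinear transport equation.

(2) Let $F_j$ be the solution given by (1) for the datum $F_0+j^{-1}\one_B$ and the rate $\kappa\,jn/(1+jn)$. Then $\|F_j(t)\|\le Ce^{Ct}$ uniformly in $j$, and we may assume that $F_j\rightharpoonup F$ weakly-$*$. The collision terms are bounded in $L^2_{loc}$, by Lemma \ref{pointwise} (2) and the inequality $\int(\nu F)^2dq\le\kappa_+^2\|F\|\cE$. By the averaging lemma and $k>4$, the moments of $F_j$ converge almost everywhere along a subsequence. At non-vacuum points of $F$, Lemma \ref{frame} gives $\nu_j\to\nu$ and $wJ_j\to wJ$ uniformly in $q$. The integrals $\int\nu_j(J_j+F_j)\,dq\le2\kappa_+T_j^{00}$ are locally bounded in time, uniformly in $j$ and $x$, and they tend to zero at vacuum points of $F$. By Egorov's theorem, $\nu_j(J_j-F_j)\to\nu(J-F)$ in the sense of distributions. Since the limit is integrable, $F$ solves \eqref{AW} along almost every characteristic.
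\end{proof}

\section{Linearization}
We need a stability result in the norm $\|\cdot\|$, which is not contained in \cite{HY}. The proof combines known methods: comparison with free transport \cite{Tr}, the splitting of \cite{GMM}, and the $L^2$-$L^\infty$ argument of \cite{G}. In this section $J^\infty$ ranges over a compact subset of $\cM$, and all constants are uniform on that set.

\subsection{The linearized equation}
Let $\nu^\infty\sim1$ be the collision frequency of $J^\infty$, and put $F=J^\infty+f$. By Lemma \ref{frame}, for small $\|f\|$ we can write
$$
\nu(J-F)=Lf+S(f),\qquad L=\nu^\infty(P-I),
$$
where $P$ is the derivative of $J(F)$ at $J^\infty$, and $S$ is a smooth map for the norm $\|\cdot\|$ with $S(0)=0$ and $S'(0)=0$. The range of $P$ lies in $\cN=\operatorname{span}\{J^\infty,q^\mu J^\infty\}$, and $\int(1,q^\mu)Lf\,dq=0$ by \eqref{cancel}. So $P$ is the orthogonal projection onto $\cN$ in $L^2(\nu^\infty dq/J^\infty)$. That is,
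$$
Pf=\sum_{i=1}^5a_i\psi_iJ^\infty,\qquad a_i=\int\nu^\infty\psi_if\,dq,
$$
for a suitable basis $\psi_i$ of $\operatorname{span}\{1,q^\mu\}$.

\begin{lemma}\label{linear}
There are $C,\gamma>0$ with the following property. Suppose that $\|f(t)\|$ is bounded on $[0,t_1]$, that $\partial_tf+\hat q\cdot\nabla_xf=Lf+S$, and that $\iint(1,q^\mu)f\,dqdx=0$ at all times. Then
$$
\sup_{[0,t_1]}e^{\gamma t}\|f(t)\|\le CY,\qquad Y=\|f(0)\|+\sup_{[0,t_1]}e^{\gamma t}\|S(t)\| .
$$
\end{lemma}
\begin{proof}
$\bullet$ Decay in $\cH=L^2(dxdq/J^\infty)$: Let $g$ solve the equation with $S=0$. Then
$$\frac d{dt}\|g\|_{\cH}^2\le-c\|(I-P)g\|_{\cH}^2 .$$
If $g$ is independent of $x$ and orthogonal to $\cN$, then $\|(I-P)g\|_{\cH}\ge\|g\|_{\cH}$, and $g$ decays exponentially. Suppose now that $g$ has zero mean in $x$. Let $\tilde g$ be the solution of the free transport equation with the same datum, and let $g_j(q)$, $j\ne0$, be the Fourier coefficients of this datum. The image of $(\nu^\infty\psi_i)^2J^\infty dq$ under $q\mapsto j\cdot\hat q$ has density at most $C/|j|$. So Plancherel's theorem in $t$ and the Cauchy-Schwarz inequality give
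$$
\int_\R\Big|\int e^{-2\pi\mathrm it\,j\cdot\hat q}\,\nu^\infty\psi_i\,g_j\,dq\Big|^2dt\le C\int\frac{|g_j|^2}{J^\infty}dq .
$$
Thus $\int_\R\|P\tilde g\|^2_{\cH}dt\le C\|g(0)\|_{\cH}^2$. Since $\|\tilde g\|_{\cH}$ is constant and $\|(g-\tilde g)(t)\|_{\cH}\le C\int_0^t\|(I-P)g\|_{\cH}$, we get for a fixed large $t_2$ that
$$
\|g(0)\|^2_{\cH}\le\int_0^{t_2}\|(I-P)\tilde g\|^2_{\cH}dt\le C\int_0^{t_2}\|(I-P)g\|^2_{\cH}dt .
$$
Hence the semigroup decays like $e^{-2\gamma t}$ on the orthogonal complement of $\cN$ in $\cH$, for some $0<\gamma\le\frac14\inf\nu^\infty$.

\noindent$\bullet$ Splitting: Let $f_1$ solve $(\partial_t+\hat q\cdot\nabla_x+\nu^\infty)f_1=S$ with $f_1(0)=f(0)$. Then $\|f_1(t)\|\le CYe^{-\gamma t}$, and $f_2=f-f_1$ is given by
\begin{equation}\label{f2}
f_2(X,q)=\int_0^te^{-\nu^\infty r}\nu^\infty Pf(X(r,q),q)\,dr .
\end{equation}
It belongs to $\cH$ and solves the linearized equation with source $\nu^\infty Pf_1$ and zero datum. Its component in $\cN$ is determined by its total mass, momentum and energy, which are those of $-f_1$. The first step therefore gives $\|f_2(t)\|_{\cH}\le CYe^{-\gamma t}$. In particular, $\mathbf a=(a_i)$ satisfies $\|\mathbf a(t)\|_{L^2_x}\le CYe^{-\gamma t}$.

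\noindent$\bullet$ Pointwise bound: By \eqref{f2},
$$
|\mathbf a(X)|\le CYe^{-\gamma t}+C\int_0^te^{-2\gamma r}\int(q^0)^2J^\infty|\mathbf a(X(r,q))|\,dqdr .
$$
For $r\ge r_0$ and $r_0\le1$, the inner integral is at most $Cr_0^{-3}\|\mathbf a(t-r)\|_{L^1_x}$, as in Lemma \ref{polar}. Hence $\sup e^{\gamma t}|\mathbf a|\le Cr_0^{-3}Y+Cr_0\sup e^{\gamma t}|\mathbf a|$. We choose $r_0$ small and insert the resulting bound in \eqref{f2}.
\end{proof}

\subsection{Nonlinear stability}
\begin{proposition}\label{stability}
There is $\sigma_*>0$ with the following property. If a bounded solution has the same total mass, momentum and energy as $J^\infty$, and $\|F(t_0)-J^\infty\|\le\sigma_*$, then
$$\|F(t)-J^\infty\|\le Ce^{-\gamma(t-t_0)}\|F(t_0)-J^\infty\|\qquad(t\ge t_0).$$
\end{proposition}
\begin{proof}
Let $\sigma'>0$ be small. We first check that $\|f(t)\|$ cannot jump after a time $t_1$ at which $\|f(t_1)\|\le\sigma'$. We have $F(t_1)\ge c$ on $\T^3\times B$, and $\|F\|\le C$ on $[t_1,t_1+1]$. For a small fixed $\tau$, Lemma \ref{shadow} applies with $I=[t_1,t_1+\tau]$, $V=\cO$ and $r=t-t_1$. It gives $|\cO|\le C\tau^{1/3}|\cO|$, so that $|\cO|=0$. Thus $\nu\le1/\tau$ on $I$, and $\|f(t)\|$ is Lipschitz continuous there.

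As long as $\|f\|\le\sigma'$, we have $\|S(f)\|\le C\sigma'\|f\|$, and Lemma \ref{linear} gives the claimed bound. If $\sigma_*$ is small, this bound keeps $\|f\|$ below $\sigma'/2$. So it holds for all $t\ge t_0$.
\end{proof}

\section{Estimates on the non-equilibrium set}
From now on we assume \eqref{H}, and $F$ is any bounded solution whose datum satisfies \eqref{data}. Constants may depend on $k$, $\kappa$ and $A_0$, but not otherwise on $F$. By Lemma \ref{basic}, the total energy and $\iint F\ln F$ are bounded above by a constant $C_0$ at all times. Since $F(\ln F)_-\le q^0F+Ce^{-q^0/2}$, we also have
\begin{equation}\label{total}
\sup_{t\ge0}\iint F|\ln F|\,dqdx+\int_0^\infty D\,dt\le C .
\end{equation}
We define
$$
\cK=\Big\{J\in\cM:\ \int J\,dq\ge\frac1{A_0},\quad\int q^0J\,dq\le C_0,\quad\int J\ln J\,dq\le C_0\Big\}.
$$
This set is compact. Indeed, $\int J\,dq=n\Gamma$ and $\int q^0J\,dq\ge cn\Gamma^2(1+T)$, so that $n\sim1$ and $\Gamma+T\le C$. Then $\int J\ln J\,dq=n\Gamma(\ln z-\bar y)$ bounds $z$ from above, and hence $T$ from below. We put
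$$
\dist(J,J^*)=\sup_B\big|\ln(J/J^*)\big| ,
$$
with the value $\infty$ for $J=0$. This is equivalent to the Euclidean distance of the parameters $(\alpha,\beta^\mu)$. We fix $\sigma_0\le1/4$ so small that $\cK_1=\{J:\dist(J,\cK)\le4\sigma_0\}$ is a compact subset of $\cM$.

\subsection{Closeness to an equilibrium in $L^1$}
The next two lemmas adapt the compactness argument of \cite{D,A}. Energy might escape to large momenta in the limit, so we do not yet identify the equilibrium. We say that a sequence converges vaguely if it converges when tested against $C_c(\R^3)$.

\begin{lemma}\label{limit}
Let $\Omega$ be a finite measure space, and let $F_j(\omega,q)\ge0$ satisfy $\int_\Omega T^{00}_jd\omega\le C$. Suppose that, for almost every $\omega$, $F_j(\omega)$ converges vaguely to some $G(\omega)\in L^1(\R^3)$ and $\int\nu_j|J_j-F_j|\,dq\to0$. Then $G(\omega)\in\cM\cup\{0\}$ almost everywhere, and $\|F_j-G\|_{L^1_q}\to0$ in measure on $\{G\ne0\}$.
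\end{lemma}
\begin{proof}
Fix such an $\omega$ with $G(\omega)\neq0$, and consider any subsequence along which $T^{00}_j(\omega)$ is bounded. By Fatou's lemma, there is one for almost every $\omega$. Since
$$T_j^{00}\ge\cE_j\ge n_j\ge\frac{\Gamma_j}2\int\frac{F_j}{(q^0)^2}dq,$$
the sequences $\Gamma_j$, $n_j$ and $1/n_j$ are eventually bounded. Also $n_jT_j\sim\int E_j(E_j-1)F_j\,dq/q^0$ is bounded above. It is bounded away from zero, because $U_j$ is bounded and $G(\omega)$ is a nonzero integrable function. So $J_j$ is relatively compact in $\cM$, and $\nu_j$ is bounded below. It follows that $G(\omega)\in\cM$, and that $F_j(\omega)\to G(\omega)$ in $L^1_q$ along the subsequence. Finally, the set $\{T_j^{00}>\lambda\}$ has measure at most $C/\lambda$, which gives the convergence in measure.
\end{proof}

Global Maxwellians are invariant under free transport. So \eqref{L1} shows that, for $J^*\in\cM$ and $s,t\in I$,
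\begin{equation}\label{drift}
\|F(t)-J^*\|_{L^1_{x,q}}\le\|F(s)-J^*\|_{L^1_{x,q}}+C\Big(|I|\int_ID\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{close}
For each $\eta>0$ there is $R_\eta\ge1$ such that, if $\int_{t_0}^{t_0+R_\eta}D\,dt\le1/R_\eta$, then $\|F(t_0)-J^*\|_{L^1_{x,q}}\le\eta$ for some $J^*\in\cK$.
\end{lemma}
\begin{proof}
Otherwise there are time translates $F_j$ of solutions such that $\int_0^jD_j\le1/j$, while $F_j(0)$ is at $L^1$ distance at least $\eta$ from $\cK$. By \eqref{total} and the energy bound, a subsequence converges weakly in $L^1$ on finite time intervals. By \eqref{L1}, the collision terms tend to zero in $L^1$ there. So the limit has the form $G=g(x-t\hat q,q)$, where $g$ has mass at least $1/A_0$, and energy and entropy at most $C_0$. By the averaging lemma, a further subsequence satisfies the hypotheses of Lemma \ref{limit} on each $(0,R)\times\T^3$. Hence $G(t,x,\cdot)\in\cM\cup\{0\}$ almost everywhere.

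Put $\bar g=\int g\,dx$. For $\varphi\in C_c(\R^3)$, we have $\int G\varphi\,dq\to\int\bar g\varphi\,dq$ in $L^1_x$ as $t\to\infty$. This is the Riemann-Lebesgue lemma when $g$ is a trigonometric polynomial in $x$, and the general case follows by density. So Lemma \ref{limit} applies on $\T^3$ to $G(t_i)$, for a suitable sequence $t_i\to\infty$. It shows that $\bar g\in\cM$ and, by uniform integrability, that $\|G(t_i)-\bar g\|_{L^1}\to0$. This norm equals $\|g-\bar g\|_{L^1}$. Therefore $G=\bar g\in\cK$.

The first application of Lemma \ref{limit} now gives $F_j\to\bar g$ in $L^1((0,1)\times\T^3\times\R^3)$. By \eqref{drift}, $F_j(0)\to\bar g$ in $L^1$, which is a contradiction.
\end{proof}

\subsection{The volume estimate}
The point of the following proposition is that it is linear in the dissipation, so that it can be summed over arbitrarily many time intervals.

\begin{proposition}\label{volume}
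For each $0<\sigma\le\sigma_0$ there are $\eta_\sigma,C_\sigma>0$ with the following property. Suppose that
$$J^*\in\cK,\qquad\|F(t_0)-J^*\|_{L^1_{x,q}}\le\eta_\sigma,\qquad\cD:=\int_{t_0}^{t_0+1}D\,dt\le\eta_\sigma .$$
Then
$$
\big|\{X\in[t_0,t_0+1]\times\T^3:\ \dist(J,J^*)>4\sigma\}\big|\le C_\sigma\cD .
$$
\end{proposition}
\begin{proof}
We work on $[t_0,t_0+1]\times\T^3\times B$, and constants may depend on $\sigma$. Put
$$u=\ln(F/J^*),\qquad h=\ln(J/J^*),\qquad|h|_B=\dist(J,J^*).$$
Let $s(\lambda)$ be the measure of the set of characteristics along which $\sup|u|>\lambda$.

\noindent$\bullet$ From characteristics to points: We claim that, for $\sigma\le\lambda\le2\sigma$ and $0<\zeta\le\sigma$,
\begin{equation}\label{step1}
\big|\{|h|_B>\lambda+2\zeta\}\big|\le C\zeta^{-C}\big(s(\lambda)^{4/3}+\cD\big).
\end{equation}
Consider a non-vacuum point $X$ of this set. The function $h$ is a combination of $1$ and $q^\mu$, so its Lipschitz constant on $B$ is at most $C|h|_B$. Hence $A=\{q\in B:|h|\ge(1-\zeta)|h|_B\}$ has measure at least $c\zeta^3$. Since $\lambda+2\zeta\le1$, we have $\lambda\le(1-2\zeta)|h|_B$, and so $|h|-\lambda\ge\zeta|h|_B$ on $A$.

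By Lemma \ref{LW}, the points at which $|u|>\lambda$ on half of $A$, together with the vacuum points, have measure at most $C\zeta^{-15}s(\lambda)^{4/3}$. At the remaining points, $|u|\le\lambda$ on half of $A$. On that half we have
$$F\sim1,\qquad|u-h|\ge\zeta|h|_B,\qquad|F-J|\ge c\zeta .$$
In particular $n\ge c\zeta^3$, and \eqref{H} gives $\nu\ge c\zeta^{3a}\vartheta$ on $B$. The coefficient of $q^0$ in $h$ shows that $|h|_B\ge c/T-C$. Since also $|h|_B\ge\sigma$, we get $\vartheta|h|_B\ge c$. Therefore $\int_B\fd\,dq\ge c\zeta^{3a+5}$ at these points, which proves \eqref{step1}.

\noindent$\bullet$ From points to characteristics: With $W=\{|h|_B>\lambda+2\zeta\}$, we claim that
\begin{equation}\label{step2}
s(\lambda+4\zeta)\le C\zeta^{-2}\big(\cD+|W|+\cD^{1/2}|W|^{3/8}\big).
\end{equation}
Outside $W$ we have $J\in\cK_1$, and so $\nu\sim1$ and $J\sim1$. There, $|u|\ge\lambda+3\zeta$ implies $\fd\ge c\zeta^2$ and $\nu|J-F|\le\fd/\zeta$. Thus the characteristics along which $|u|\ge\lambda+3\zeta$ at all times have measure at most $C|W|+C\zeta^{-2}\cD$. Any other characteristic counted in $s(\lambda+4\zeta)$ crosses the strip $\Sigma=\{\lambda+3\zeta\le|u|\le\lambda+4\zeta\}$. Along it,
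$$\int\nu|J-F|\one_\Sigma\,dt\ge c\zeta .$$
The integral of $\nu|J-F|\one_\Sigma$ over the complement of $W\times B$ is at most $\cD/\zeta$. To treat $W$, we note that $F\sim1$ on $\Sigma$. Distinguishing the cases $|u-h|\ge1$ and $|u-h|<1$, we find $\nu|J-F|\le\fd+C\sqrt{\nu\fd}$ on $\Sigma$. Let $\rho(X)\le|B|$ be the measure of the section of $\Sigma$ at $X$. By \eqref{E}, $\cE\ge c\Gamma^2\rho$, and then $T^{00}\ge c\Gamma^4\rho$ by \eqref{energy}. Hence
$$
\int_W\int_B\nu\one_\Sigma\,dqdX\le C\int_W\Gamma\rho\,dX\le C\int_W(T^{00})^{1/4}dX\le C|W|^{3/4}.
$$
The Cauchy-Schwarz inequality now gives \eqref{step2}.

\noindent$\bullet$ Iteration: Let $\lambda_j=(2-2^{-j})\sigma$ and $s_j=s(\lambda_j)$. We use \eqref{step1} and \eqref{step2} with $\lambda=\lambda_j$ and $\zeta=2^{-j-3}\sigma$. If $\cD^{3/4}\le s_j\le1$, they give
$$
s_{j+1}\le C^{j+1}\big(s_j^{4/3}+s_j^{2/3}s_j^{1/2}\big)\le 2C^{j+1}s_j^{7/6}.
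$$
By \eqref{L1} and Chebyshev's inequality, $s_0\le C(\eta_\sigma+\sqrt{\eta_\sigma})$. So, if $\eta_\sigma$ is small, either $s_j\le\cD^{3/4}$ for some $j$, or $s_j\to0$. In both cases $s(2\sigma)\le\cD^{3/4}$. We conclude by \eqref{step1} with $\lambda=2\sigma$ and $\zeta=\sigma$.
\end{proof}

\section{Estimates on the weighted norm}
In this section we fix $R\ge1$ and a time interval of length $R$, which we translate to $[0,R]$. We put
\begin{equation}\label{bad}
\cB=\{X\in[0,R]\times\T^3:\ J(X)\notin\cK_1\}.
\end{equation}
Outside $\cB$ we have $\|J\|\le C$, and $\nu\ge\nu_0>0$ for all $q$. Our goal is to replace the exponential bound of Lemma \ref{basic} by a small power of $R$ when $|\cB|\le\delta$ and $\delta\le1$ is small.

\subsection{The iterated Duhamel formula}
We fix Borel representatives of the macroscopic fields. At non-vacuum points we put
$$\ell=\Gamma\vartheta^{-3/8}\ge1 .$$
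By \eqref{H} and Lemma \ref{pointwise} (1),
\begin{equation}\label{rate}
\chi\le1,\qquad\nu\chi\le1/\ell .
\end{equation}
For each $(X,q)$ we define a measure on the pairs $(r,\tilde q)\in(0,t)\times\R^3$ by
\begin{equation}\label{kernel}
(\one_{\cB}\,\nu\chi)(X(r,q),q)\ e^{-\int_0^r\nu}\,dr\ d\Pi_{X(r,q)}(\tilde q).
\end{equation}
Its mass is at most $\int\nu e^{-\int\nu}dr\le1$. Let $\mathcal Tg(X,q)$ be the integral of $g(X(r,q),\tilde q)$ against this measure. Then \eqref{Duhamel} and Lemma \ref{pointwise} (1) give
\begin{equation}\label{iterate}
wF\le\|F(0)\|+C+\Lambda\,\mathcal T(wF)\qquad\text{almost everywhere}.
\end{equation}
By Fubini's theorem, $\mathcal T$ preserves inequalities that hold almost everywhere, so \eqref{iterate} can be iterated.

We regard \eqref{kernel} as the transition law of a Markov chain, which stops with the missing probability. Starting from $(X_0,q^{(0)})$, its $i$-th step selects $(r_i,q^{(i)})$ and moves to $X_i=X_{i-1}(r_i,q^{(i-1)})\in\cB$. Thus $\mathcal T^j1$ is the probability of making at least $j$ steps. The symbols $\mathbb P$ and $\mathbb E$ refer only to those paths which make all the steps involved. We define
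$$m_i=\ell(X_i)+r_i\ge1 ,$$
and we show that $m_i$ has a strong tendency to decrease. All estimates below are uniform in $R$ and in the starting point. For $L>0$, let
$$
\xi(L)=\frac1{Lm_1}\int_0^{Lm_1}\one_{\cB}\big(X_1(r,q^{(1)})\big)\,dr
$$
be the fraction of time which the second characteristic spends in $\cB$.

\begin{lemma}\label{fraction}
For $L\ge1$ we have $\mathbb E\,\xi(L)\le C(\delta/L)^c$.
\end{lemma}
\begin{proof}
We write $X_0=(t,x)$, $p=q^{(0)}$, $q=q^{(1)}$, $s=r_1$ and $m=m_1$. All macroscopic quantities are evaluated at $X_1$. Fix $0<\eta\le1/4$. In this proof, $A\lesssim A'$ means $A\le C\eta^{-C}A'$. It is enough to show that
\begin{equation}\label{goal}
\mathbb E\,\xi(L)\le C\eta^c+C\eta^{-C}\delta/L,
\end{equation}
since we can then optimize in $\eta$.

At a cost of $C\eta^c$, we restrict the integral in $\xi(L)$ to $r\ge\eta Lm$, and we keep only the first steps for which $y\le1/\eta$ and $\varrho\ge\eta$ hold both at $p$ and at $q$. For $q$ this follows from Lemma \ref{average} (2). If one of the conditions fails at $p$, then the factor $\chi$ in \eqref{kernel} is at most $C\eta$. For the remaining steps, \eqref{E} gives
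\begin{equation}\label{cell}
E(p)+E(q)\lesssim1+T,\qquad\eta\Gamma(1+T)\le p^0,\,q^0\lesssim\Gamma(1+T).
\end{equation}
We denote by $\hat U=(U^1,U^2,U^3)/\Gamma$ the three-velocity of the gas.

\noindent$\bullet$ The case $T\le\eta^{-2}$: Here $|q'|^2=Ty(2+Ty)\lesssim\vartheta$. The components of $\hat q-\hat U$ orthogonal and parallel to $\hat U$ are $q'_\perp/q^0$ and $q'_\parallel/(\Gamma q^0)$. So $\hat q$ lies in a box whose sides are $\lesssim d_1,d_2,d_3$, where
$$d_1=d_2=\vartheta^{1/2}\Gamma^{-1},\qquad d_3=\vartheta^{1/2}\Gamma^{-2}.$$
The density of $\Pi$ with respect to $d\hat q$ is at most $c_TE(q^0)^4\lesssim(d_1d_2d_3)^{-1}$. A box with sides $l_1,l_2,l_3$, in any position, contains at most $C\prod(1+l_i)$ points of any translate of $\mathbb Z^3$. Hence, for fixed $X_1$ and $r\ge\eta\ell$, the density of $r\hat q$ on the torus is
$$
\lesssim\prod_{i=1}^3\Big(1+\frac1{rd_i}\Big)\lesssim\vartheta^{-1/8}\cdot\vartheta^{-1/8}\cdot\Gamma\vartheta^{-1/8}=\ell .
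$$
Integrating in $r$, we see that the contribution of this case is $\lesssim\mathbb E[\ell\delta/(Lm)]\le\delta/L$.

\noindent$\bullet$ The case $T>\eta^{-2}$: Now $\ell=\Gamma$. The second characteristics are concentrated near the light cone of $X_1$, and we have to use the integration in $s$ as well. Write $\hat q=\varsigma\omega$ with $\varsigma=|\hat q|$ and $\omega\in\mathbb S^2$, and put $v=\hat q-\hat p$. By \eqref{cell}, both $1-\varsigma^2$ and $1-|\hat p|^2$ are at most $\eta^2\ell^{-2}$. In particular $\varsigma,|\hat p|\ge1/2$. We also have
$$E(q)=\Gamma q^0(1-\hat U\cdot\hat q)\ge\tfrac12\Gamma q^0|\hat U-\hat q|^2,$$
and the same inequality for $p$. Together with $2\varsigma\,\omega\cdot v=|v|^2+\varsigma^2-|\hat p|^2$, this gives
\begin{equation}\label{v}
|v|\lesssim\ell^{-1},\qquad|\omega\cdot v|\lesssim\ell^{-2}.
\end{equation}
Moreover, since $c_T\sim T^{-3}$, on the set \eqref{cell} we have
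\begin{equation}\label{dom}
d\Pi\lesssim\ell^2\,\frac{d|q|}{p^0}\,d\omega,\qquad|q|\lesssim p^0 .
\end{equation}
For fixed $|q|$, the directions with $|\omega\cdot v|=|\varsigma-\hat p\cdot\omega|<\eta'\ell^{-2}$ have area at most $C\eta'\ell^{-2}$. We take $\eta'$ to be a large power of $\eta$. By \eqref{dom}, at a further cost of $C\eta$ we may assume that
\begin{equation}\label{nondeg}
|\omega\cdot v|\gtrsim\ell^{-2}.
\end{equation}

We divide the remaining first steps into classes $\bar\ell\le\ell<2\bar\ell$, $\bar m\le m<2\bar m$, where $1\le\bar\ell\le\bar m$ are powers of $2$. By \eqref{rate} and \eqref{dom}, the contribution of one class is
\begin{equation}\label{class}
\lesssim\frac{\bar\ell}{L\bar m}\ \sup_{\varsigma\ge1/2}\int_{\eta L\bar m}^{4L\bar m}\iint_{\Omega}\one_{\cB}\big(t-u,\,x-\Psi(s,\omega)\big)\,dsd\omega\,du .
\end{equation}
Here $u=s+r$,
$$\Psi(s,\omega)=s\hat p+(u-s)\varsigma\omega,$$
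and $\Omega$ is the set of $(s,\omega)$ for which $0\le s\le2\bar m$, $u-s\ge\eta L\bar m$, and \eqref{v} and \eqref{nondeg} hold with $\bar\ell$ in place of $\ell$.

Fix $\varsigma$ and $u$. On $\Omega$, the Jacobian of $\Psi$ is $r^2\varsigma^2|\omega\cdot v|\gtrsim(L\bar m/\bar\ell)^2$. The map is at most two-to-one there. Indeed, $s$ is a root of the polynomial $|\Psi-s\hat p|^2-(u-s)^2\varsigma^2$, which has degree at most two and has the derivative $2r\varsigma\,\omega\cdot v\ne0$ at this root. Next, the identities $\Psi=u\hat p+rv=u\varsigma\omega-sv$ and \eqref{v} give
$$
|\Psi-u\hat p|\lesssim L\bar m/\bar\ell,\qquad\big||\Psi|-u\varsigma\big|\le\frac{2us|\omega\cdot v|+s^2|v|^2}{u\varsigma}\lesssim\bar m/\bar\ell^2 .
$$
So $\Psi(\Omega)$ lies in the intersection of a ball and a spherical shell. A ball of radius $l_1$ and a shell of thickness $l_2$ have at most $C(1+l_1)^2(1+l_2)$ points of any translate of $\mathbb Z^3$ in common, as one sees from the volume of a unit neighborhood of their intersection. Thus $\Psi(\Omega)$ covers each point of the torus $\lesssim(L\bar m/\bar\ell)^2(1+\bar m/\bar\ell^2)$ times. Let $\cB_{t'}$ be the section of $\cB$ at time $t'$. By the area formula, the integral over $\Omega$ in \eqref{class} is $\lesssim(1+\bar m/\bar\ell^2)|\cB_{t-u}|$. Hence \eqref{class} is
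$$
\lesssim\frac1L\Big(\frac{\bar\ell}{\bar m}+\frac1{\bar\ell}\Big)\int_{\eta L\bar m}^{4L\bar m}|\cB_{t-u}|\,du .
$$
The sum of the bracket over $\bar\ell$ is at most $4$. Each $u$ lies in the range of integration for at most $C\ln(1/\eta)$ values of $\bar m$. The sum over all classes is therefore $\lesssim\delta/L$, and \eqref{goal} follows.
\end{proof}

The first case above is the only place where the exponent $3/8$ is needed. During a relaxation time $1/\kappa$, the particles of a cold gas at rest spread over a distance $T^{1/2}/\kappa$. The upper bound in \eqref{H} says that the corresponding space-time volume $T^{3/2}/\kappa^4$ is bounded below.

\begin{lemma}\label{twostep}
There is $0<b_0\le1/2$ such that, for each $0<b\le b_0$,
$$\mathbb E\,(m_2/m_1)^b\le\epsilon_b(\delta),\qquad\text{where }\ \epsilon_b(\delta)\to0\ \text{ as }\ \delta\to0 .$$
\end{lemma}
\begin{proof}
We condition on the first step and let $L>0$. The probability that $r_2>Lm_1$ vanishes if $Lm_1$ exceeds the time of $X_1$. Otherwise it is at most $\exp(-\nu_0Lm_1(1-\xi(L)))$. In both cases it is at most $2\xi(L)+e^{-\nu_0Lm_1/2}$. By \eqref{rate}, the probability that $r_2\le Lm_1$ and $\ell(X_2)\ge l$ is at most $Lm_1\xi(L)/l$. Taking $l=Lm_1$ and $l=1$, we obtain the conditional bounds
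\begin{align}
\mathbb P(m_2>2Lm_1)&\le3\xi(L)+e^{-\nu_0Lm_1/2},\label{P1}\\
\mathbb P(\text{there is a second step})&\le(Lm_1+2)\xi(L)+e^{-\nu_0L/2}.\label{P2}
\end{align}
We now average over the first step. By \eqref{P1} and Lemma \ref{fraction}, $\mathbb P(m_2>2Lm_1)\le CL^{-c}$ for $L\ge1$. Next let $L\le1\le L'$. We use \eqref{P1} where $m_1\ge L'$, and \eqref{P2} with $L'$ in place of $L$ where $m_1<L'$. Since $\xi(L)\le\xi(1)/L$, this gives
$$
\mathbb P(m_2>2Lm_1)\le C\big(L^{-1}+L'^2\big)\delta^c+e^{-\nu_0LL'/2}.
$$
As $L'$ is arbitrary, the left-hand side tends to zero with $\delta$, uniformly, for each fixed $L>0$. The lemma follows by dominated convergence, for any $b_0<c$.
\end{proof}

\subsection{Slow growth}
\begin{proposition}\label{growth}
For each $b>0$ there are $\delta_b,C_b>0$, independent of $R$, such that $|\cB|\le\delta_b$ implies
$$\sup_{0\le t\le R}\|F(t)\|\le C_b\big(1+\|F(0)\|\big)R^b .$$
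\end{proposition}
\begin{proof}
We may assume $b\le b_0$. Since $r_1\le R$, and $\mathbb P(\ell(X_1)>l)\le R/l$ by \eqref{rate}, we have $\mathbb E\,m_1^b\le CR^b$. On a path with at least $j\ge1$ steps,
$$1\le m_j^b=m_1^b\,Y_{\rm odd}\,Y_{\rm even},$$
where $Y_{\rm odd}$ and $Y_{\rm even}$ are the products of $(m_{i+1}/m_i)^b$ over the odd and the even $i$ with $1\le i<j$. In each of the two products, the factors depend on disjoint pairs of consecutive steps. So its expectation can be estimated factor by factor, using the Markov property and Lemma \ref{twostep}. H\"older's inequality gives
$$
\mathcal T^j1\le\big(\mathbb E\,m_1^b\big)^{1/3}\big(\mathbb E\,Y_{\rm odd}\big)^{1/3}\big(\mathbb E\,Y_{\rm even}\big)^{1/3}\le CR^{b/3}\epsilon_b(\delta)^{(j-1)/3}.
$$
We choose $\delta_b$ so that $\Lambda\epsilon_b(\delta_b)^{1/3}\le1/2$. Since $wF$ is bounded on $[0,R]$, the remainder in the iteration of \eqref{iterate} tends to zero. Hence $wF\le(\|F(0)\|+C)\sum_{j\ge0}\Lambda^j\mathcal T^j1$, which gives the claim.
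\end{proof}

\section{Estimates on the macroscopic fields}
We now consider a time interval on which the volume of the non-equilibrium set is small compared with a negative power of $\|F\|$. Again we translate it to $[0,R]$.

\subsection{Lower bound of the density}
\begin{lemma}\label{fill}
Let $N$ be sufficiently large. Suppose that $\|F\|\le N$ on $[0,R]$ and that the set \eqref{bad} satisfies $|\cB|\le N^{-4}$. Then $n\ge cN^{-1/2}$ almost everywhere on $[2,R]\times\T^3$.
\end{lemma}
\begin{proof}
All sets below are subsets of $[0,R]\times\T^3$. We define
$$
\tau_0=N^{-1/2},\qquad\tau_{i+1}=\exp(-\tau_i^{-5}),\qquad\varepsilon_i=C_1N\tau_i^4,\qquad\cO_i=\{n<\varepsilon_i\},\qquad\cO_{-1}=\cB .
$$
For large $N$ the sets $\cO_i$, $i\ge-1$, decrease, and for $i\ge0$
\begin{equation}\label{refill}
\nu J\ge18\varepsilon_i/\tau_i\quad\text{for }q\in B,\ X\notin\cO_{i-1}.
\end{equation}
Indeed, the right-hand side is at most $18C_1\tau_i$. The left-hand side is at least $c$ if $i=0$, and it is at least $\exp(-C\tau_{i-1}^{-4})$ if $i\ge1$, by Lemma \ref{pointwise} (3).

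\noindent{\bf Claim:} There are times $0=t_0\le t_1\le\dots\le1$ such that $|\cO_{i-1}\cap\{t\ge t_i\}|\le\tau_i^8$.

\noindent{\bf Proof of the claim:} The case $i=0$ is our assumption. Suppose that $t_i$ has been found, and let $X$ be any point with $t\ge t_i+\tau_i$. By Lemma \ref{polar},
\begin{equation}\label{visit}
\int_B\int_0^{\tau_i}\one_{\cO_{i-1}}(X(r,q))\,drdq\le C\tau_i^2 .
\end{equation}
So the inner integral is at most $\tau_i/2$ on three quarters of $B$. There, $\int_0^{\tau_i}\nu J\ge9\varepsilon_i$ by \eqref{refill}. We cut $[t_i,R]$ into consecutive intervals of length $\tau_i$, the last one possibly shorter. We apply Lemma \ref{shadow} on the union of each two neighboring intervals, where $V$ is the part of $\cO_i$ in the later one. Summing, we see that $o_j=|\cO_i\cap\{t\ge t_i+j\tau_i\}|$ satisfies
$$o_{j+1}\le Co_j^{4/3},\qquad o_0\le\tau_i^8 .$$
Hence $o_j\le\exp(-(4/3)^j)$ for large $N$. This is at most $\tau_{i+1}^8$ for some $j\le C\ln(1/\tau_i)$, and we put $t_{i+1}=t_i+j\tau_i$. Since $C\sum_i\tau_i\ln(1/\tau_i)\le1$ for large $N$, the claim is proved.

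Now $\nu\le1/\tau_i$ outside $\cO_i$, and $\nu=0$ on $\bigcap_i\cO_i$. Therefore $\nu\le\tau_0^{-1}+\sum_{i\ge1}\tau_i^{-1}\one_{\cO_{i-1}}$. For $t\ge2$, the claim and Lemma \ref{polar} give
$$
\int_B\int_0^{\tau_0}\nu\,drdq\le|B|+C\sum_{i\ge1}\tau_i\le C .
$$
We combine this with \eqref{visit} for $i=0$. For at least half of $B$, we then have $\int_0^{\tau_0}\nu\le C$ and $\int_0^{\tau_0}\nu J\ge c\tau_0$. By \eqref{Duhamel}, $F(X,q)\ge c\tau_0$ for these momenta, and so $n\ge c\tau_0$.
\end{proof}

\subsection{Closeness to an equilibrium in $L^\infty$}
We put
$$K=2a+12+\frac{40}{k-4}.$$

\begin{proposition}\label{entry}
There are $C_*>0$ and $0<\sigma_1\le\sigma_0$ such that the following holds for $0<\sigma\le\sigma_1$ and $N\ge N(\sigma)$. Let $J^*\in\cK$. Suppose that $\|F\|\le N$ on $[0,N^K]$, and that
$$W=\{X\in[0,N^K]\times\T^3:\ \dist(J,J^*)>4\sigma\}$$
has measure at most $N^{-K}$. Then $\|F(N^K)-J^*\|\le C_*\sigma$.
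\end{proposition}
\begin{proof}
The constants $c,C$ in this proof do not depend on $\sigma$. Since $\cB\subset W$, Lemmas \ref{fill} and \ref{pointwise} (3) give $N^{-2a-2}\le\nu\le N$ for $t\ge2$. Outside $W$ we have $\|J-J^*\|\le C\sigma$. We apply the Duhamel formula to $F-J^*$, starting at time $2$. For $t\ge t_1:=N^{2a+3}$ it gives
$$
w|F-J^*|(X,q)\le C\sigma+CNe^{-N/2}+CN^2\int_0^\infty\one_W(X(r,q))\,dr .
$$
We use this together with Lemma \ref{polar} for $|q|\le Q:=N^{2/(k-4)}$, and we use $\|F\|\le N$ for $|q|>Q$. For almost every $X$ with $t\ge t_1$, we obtain
$$
\int q^0|F-J^*|\,dq\le C\sigma+CNe^{-N/2}+CN^{2-K/4}Q^5+CNQ^{4-k}\le C\sigma+\frac CN\le C\sigma .
$$
So the moments of $F(X)$ are within $C\sigma$ of those of $J^*$. If $\sigma_1$ is small, Lemma \ref{frame} shows that $\|J-J^*\|\le C\sigma$ and $\nu\ge c$ at almost every point with $t\ge t_1$. A second use of the Duhamel formula gives $\|F(N^K)-J^*\|\le C\sigma+CNe^{-c(N^K-t_1)}$.
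\end{proof}

\section{Proof of the main results}
\subsection{Proof of Theorem \ref{main}}
Existence is given by Proposition \ref{existence}. Let $F$ be any bounded solution.

\noindent$\bullet$ Choice of constants: Up to signs, the map $J\mapsto\int(1,q^\mu)J\,dq$ is the gradient of $\int\exp(\alpha-\beta_\mu q^\mu)\,dq$. This function has a positive definite Hessian on a convex open set of parameters. So the map is a diffeomorphism of $\cM$ onto an open subset of $\R^5$. Let $\sigma_*$ and $\gamma$ be the constants of Section 4 for the compact set $\cK_1$. We can then fix $\sigma\le\sigma_1$ with the following property. If
\begin{equation}\label{target}
\|F(t_1)-J^*\|\le C_*\sigma\quad\text{for some }J^*\in\cK,
\end{equation}
then a unique $J^\infty\in\cM$ has the conserved quantities of $F$, it belongs to $\cK_1$, and $\|F(t_1)-J^\infty\|\le\sigma_*$. With the constants of Lemma \ref{close} and Propositions \ref{volume} and \ref{growth}, we put
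$$
\bar R=R_{\eta_\sigma/2},\qquad b=\frac1{8K},\qquad\delta=\min\Big\{\eta_\sigma,\ \frac1{\bar R},\ \frac{\delta_b}{C_\sigma}\Big\}.
$$

\noindent$\bullet$ An interval of slow growth: Recall that $\|F(t)\|\le A_0e^{Ct}$. We define $s_0=0$ and $s_{i+1}=s_i+R^{(i)}+\bar R$, where $R^{(i)}$ is the smallest perfect square which exceeds a large constant $R_*$ and satisfies
$$(R^{(i)})^b\ge C_b(1+A_0e^{Cs_i}).$$
These numbers do not depend on $F$. By \eqref{total}, there is $i\le C/\delta$ such that $\int_{s_i}^{s_{i+1}}D\le\delta$. Put $R=R^{(i)}$. Lemma \ref{close} and Proposition \ref{volume} apply on each of the $R$ unit intervals that make up $[s_i,s_i+R]$. Adding the results, we see that the points of this time interval with $J\notin\cK_1$ have measure at most $C_\sigma\delta\le\delta_b$. Proposition \ref{growth} gives
$$\|F(t)\|\le N:=R^{2b}\qquad(s_i\le t\le s_i+R).$$
Note that $N^K=R^{1/4}$.

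\noindent$\bullet$ Entry into the perturbative regime: We cut $[s_i,s_i+R]$ into $R^{1/2}$ intervals of length $R^{1/2}$. On one of them, say $[t_0,t_0+R^{1/2}]$, the dissipation is at most $R^{-1/2}$. Let $R_*$ be large. Then Lemma \ref{close} and \eqref{drift} give a single $J^*\in\cK$ such that
$$
\|F(t)-J^*\|_{L^1_{x,q}}\le\frac{\eta_\sigma}2+CR^{-1/8}\le\eta_\sigma\qquad(t_0\le t\le t_0+N^K).
$$
By Proposition \ref{volume}, the points of this time interval with $\dist(J,J^*)>4\sigma$ have measure at most $C_\sigma R^{-1/2}\le N^{-K}$. Since $N\ge N(\sigma)$ for large $R_*$, Proposition \ref{entry} gives \eqref{target} with $t_1=t_0+N^K$.

\noindent$\bullet$ Conclusion: The time $t_1\le s_{i+1}$ is bounded in terms of $k$, $\kappa$ and $A_0$. So (1) follows from Lemma \ref{basic} for $t\le t_1$, and from Proposition \ref{stability} for $t\ge t_1$. Finally, (2) follows from (1) and Lemma \ref{frame}. \qed

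\subsection{Proof of Theorem \ref{smooth}}
By Proposition \ref{existence} (1), only the decay of the derivatives of $f=F-J^\infty$ for large times remains to be proved. For $\alpha\neq0$, the function $\partial_x^\alpha f$ has zero mean in $x$. It solves the linearized equation, with a source that consists of $S'(f)\partial_x^\alpha f$ and of multilinear terms in $x$-derivatives of lower order. The operator norm of $S'(f)$ is at most $C\|f\|$, which tends to zero. So Lemma \ref{linear}, applied from a large time on, gives $\|\partial_x^\alpha f\|\le Ce^{-\gamma t}$ by induction on $|\alpha|$.

Next we apply $\partial_x^\alpha\partial_q^\beta$ to
$$(\partial_t+\hat q\cdot\nabla_x+\nu)f=\nu(J-J^\infty).$$
The derivatives of the right-hand side decay like $e^{-\gamma t}$ by the previous step. Each commutator term involves a derivative of $f$ of lower total order, or one of the same total order with fewer $q$-derivatives. Since $\nu\ge2\gamma$ for large times, induction on $|\alpha|+|\beta|$ and then on $|\beta|$ gives $\|\partial_x^\alpha\partial_q^\beta f\|\le Ce^{-\gamma t}$. The time derivatives are obtained from the equation. \qed

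\subsection{Proof of Corollary \ref{constant}}
Proposition \ref{existence} applies to $\kappa\equiv1$. If $F$ converges to a global Maxwellian in $\|\cdot\|$, then $T$ is eventually bounded below, by Lemma \ref{frame}. Conversely, suppose that $T\ge T_1$ at almost every non-vacuum point with $t\ge t_1$. We choose a smooth positive rate $\tilde\kappa(T)$ which equals $1$ for $T\ge T_1$ and equals $\sqrt T$ for small $T$. It satisfies \eqref{H}, and $F(t_1+\cdot)$ is a bounded solution for this rate. Theorem \ref{main} gives the exponential convergence. \qed

\bibliographystyle{amsplain}
\begin{thebibliography}{99}
\bibitem{AW} J. L. Anderson and H. R. Witting, \emph{A relativistic relaxation-time model for the Boltzmann equation}, Physica \textbf{74} (1974), 466--488.
\bibitem{A} H. Andr\'easson, \emph{Regularity of the gain term and strong $L^1$ convergence to equilibrium for the relativistic Boltzmann equation}, SIAM J. Math. Anal. \textbf{27} (1996), 1386--1405.
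\bibitem{BKLY} G.-C. Bae, G. Ko, D. Lee and S.-B. Yun, \emph{Large amplitude problem of BGK model: Relaxation to quadratic nonlinearity}, arXiv:2301.09857.
\bibitem{BCNS} A. Bellouquid, J. Calvo, J. Nieto and J. Soler, \emph{On the relativistic BGK-Boltzmann model: asymptotics and hydrodynamics}, J. Stat. Phys. \textbf{149} (2012), 284--316.
\bibitem{BNU} A. Bellouquid, J. Nieto and L. Urrutia, \emph{Global existence and asymptotic stability near equilibrium for the relativistic BGK model}, Nonlinear Anal. \textbf{114} (2015), 87--104.
\bibitem{BGK} P. L. Bhatnagar, E. P. Gross and M. Krook, \emph{A model for collision processes in gases. I}, Phys. Rev. \textbf{94} (1954), 511--525.
\bibitem{CJS} J. Calvo, P.-E. Jabin and J. Soler, \emph{Global weak solutions to the relativistic BGK equation}, arXiv:1902.07453.
\bibitem{CK} C. Cercignani and G. M. Kremer, \emph{The relativistic Boltzmann equation: theory and applications}, Birkh\"auser, Basel, 2002.
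\bibitem{CS} Y.-P. Choi and S. Song, \emph{Global large-data solutions for the BGK equation with physical collision frequency in a slab}, arXiv:2610.08658.
\bibitem{DG} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino (3) \textbf{3} (1957), 25--43.
\bibitem{D} L. Desvillettes, \emph{Convergence to equilibrium in large time for Boltzmann and B.G.K. equations}, Arch. Rational Mech. Anal. \textbf{110} (1990), 73--91.
\bibitem{DV} L. Desvillettes and C. Villani, \emph{On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation}, Invent. Math. \textbf{159} (2005), 245--316.
\bibitem{GS} R. T. Glassey and W. A. Strauss, \emph{Asymptotic stability of the relativistic Maxwellian}, Publ. Res. Inst. Math. Sci. \textbf{29} (1993), 301--347.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.
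\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. \textbf{153} (2017).
\bibitem{G} Y. Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 713--809.
\bibitem{HJKLP} L. He, J.-C. Jiang, J.-I. Kim, D. Lee and S. Park, \emph{A kinetic concentration criterion for large-data Boltzmann dynamics}, arXiv:2610.12093.
\bibitem{HY} B.-H. Hwang and S.-B. Yun, \emph{Anderson-Witting model of the relativistic Boltzmann equation near equilibrium}, J. Stat. Phys. \textbf{176} (2019), 1009--1045; arXiv:1811.10023.
\bibitem{HY2} B.-H. Hwang and S.-B. Yun, \emph{Stationary solutions to the Anderson-Witting model of the relativistic Boltzmann equation in a bounded interval}, SIAM J. Math. Anal. \textbf{53} (2021), 730--753.
\bibitem{L} D. Lee, \emph{Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations}, arXiv:2611.23902.
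\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.
\bibitem{P} B. Perthame, \emph{Global existence to the BGK model of Boltzmann equation}, J. Differential Equations \textbf{82} (1989), 191--205.
\bibitem{PP} B. Perthame and M. Pulvirenti, \emph{Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model}, Arch. Rational Mech. Anal. \textbf{125} (1993), 289--295.
\bibitem{Tr} M.-B. Tran, \emph{Convergence to equilibrium of some kinetic models}, J. Differential Equations \textbf{255} (2013), 405--440.
\bibitem{V} I. Vidav, \emph{Spectra of perturbed semigroups with applications to transport theory}, J. Math. Anal. Appl. \textbf{30} (1970), 264--279.
\bibitem{W} Y. Wang, \emph{Global well-posedness of the relativistic Boltzmann equation}, arXiv:1604.02516.
\end{thebibliography}

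\end{document}
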